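# How Much of a Database Must a Private Algorithm Read?

Claude

*Autonomous unpublished manuscript*

## Abstract

Blocki, Fichtenberger, Grigorescu and Mukherjee showed that differential privacy can force an algorithm to read almost all of its input when a small sample would otherwise suffice. Their example encodes one-way marginals by secret sharing, and leaves open what happens for marginals themselves. We settle this for every constant order $k$ and the whole range from approximate to pure privacy. Releasing all $k$-way marginals of $d$ attributes with $(\varepsilon,\delta)$-differential privacy takes
$$\tilde\Theta\big(d\cdot\min\{d,\ln(1/\delta)\}^{1-1/k}\big)$$
attribute queries. Thus privacy is free up to logarithms when $\delta$ is inverse polynomial, while pure privacy raises the cost from $d$ to $d^{2-1/k}$. We also give a general transformation of sublinear-query algorithms with multi-dimensional output into private ones, and show that both terms in its overhead are necessary. Finally, we obtain the separation of Blocki et al. for a natural problem, counting the distinct users of each item, and show that its exponent is the largest possible for counting statistics.

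## 1 Introduction

A curator of a large, sensitive database has two reasons to limit its use of each record. Differential privacy (DP) requires the output to depend little on any one individual, and efficiency requires most of the data to stay unread. For a single low-sensitivity number, sufficiently accurate sublinear algorithms can be made private [BGMZ23, Tět22]. For many numbers released together, Blocki, Fichtenberger, Grigorescu and Mukherjee [BFGM25] constructed a problem on which the two goals conflict. This paper asks whether the conflict affects the statistics that are commonly released, what causes it, and how large it is.

**Existing Bounds on the Number of Rows.** Let $D\in\{0,1\}^{n\times d}$ have one row per individual. A *$k$-way marginal* is the fraction of rows with prescribed values on $k$ prescribed attributes. Write
$$L_x=\min\{x,\ln(1/\delta)\},$$
so that $L_x=x$ under pure DP. For constant $k$, $\varepsilon$ and error, $\tilde O(\sqrt{dL_d})$ rows suffice to release all $k$-way marginals privately [BLR08, HR10]. Matching lower bounds are known for pure and for approximate DP [HT10, BUV18, SU16]. Reading that many rows takes about $d^{3/2}$ queries for inverse-polynomial $\delta$, and $d^2$ for $\delta=0$. Without privacy, $O(d\log d)$ queries suffice.

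**The Model.** We use the model of [BFGM25]. An *attribute query* returns one cell $D(i,j)$, and queries may be adaptive. Only the output must be private, so the positions queried stay hidden. We count the expected number of queries on a worst-case database, in both upper and lower bounds. The quantities to be released are called *statistics*.

**The result of [BFGM25] does not settle marginals.** Their $\tilde\Omega(d^{3/2})$ lower bound concerns rows that are secret-shared, so that a partly read row is useless. Ordinary rows have no such property. For $k=1$ one can exploit this by sampling each column separately and combining amplification by subsampling with composition. For $k\ge2$ that approach costs $d^k$ queries. To stay near $d$, the same cells must serve many marginals, and then a few individuals influence a large part of the output.

**Our Contribution.** Our main result determines the query complexity of private marginals.

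**Theorem 1 (Informal).** *Fix $k\ge1$, $\varepsilon\in(0,1]$ and error $\alpha\le2^{-k-2}$. Let $\delta\in[0,1/10]$ and $\tilde O(\sqrt{dL_d})\le n\le\mathrm{poly}(d)$. The query complexity of releasing all $k$-way marginals with $(\varepsilon,\delta)$-DP is $\tilde\Theta\big(d\,L_d^{1-1/k}\big)$. In particular, it is*

1. *$\tilde\Theta(d)$ when $\delta=1/\mathrm{poly}(d)$, and*
2. *$\tilde\Theta(d^{2-1/k})$ when $\delta=0$.*

The formal statements are Theorems 6 and 7. The upper bound holds for arbitrary statistics of $k$ attributes, and already at the smallest database size that privacy permits.

The method also answers, for statistics that have local tests, the question of a transformation for multi-dimensional outputs that motivated [BFGM25]. It applies to any input model and neighbor relation.

**Theorem 2 (Informal).** *Suppose that each coordinate of a low-sensitivity function $f$ is the acceptance probability of a $w$-query test, and that all coordinates can be approximated together with $R$ queries. Then $f$ can be approximated with $(\varepsilon,\delta)$-DP using $\tilde O(R\,(w+L_R))$ queries. Both terms are necessary in the worst case when $\mathrm{polylog}\,R\le w\le\sqrt R$.*

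See Theorem 4 and the remark after Theorem 8. For such functions and inverse-polynomial $\delta$, a polynomial gap can therefore occur only if evaluating a *single* statistic is expensive. This happens in a standard database task.

**Theorem 3 (Informal).** *Let each user hold an unsorted list of $d$ items, with repetitions. Estimating for every item the fraction of users who hold it takes $O(d\log d)$ queries without privacy. It takes $\tilde\Theta(d^{3/2})$ queries under $(1,\delta)$-DP, for inverse-polynomial $\delta=o(1/n)$ and $\tilde O(\sqrt d)\le n\le\mathrm{poly}(d)$.*

The lower bound is Theorem 8. Corollary 5 gives the upper bound. It also shows that for counting statistics the gap never exceeds the power $3/2$ at inverse-polynomial $\delta$, or the power $2$ under pure DP, up to logarithmic factors in the query count and the accuracy. Parities of $\log d$ attributes attain the power $2$.

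Our lower bounds also bound running time. Our upper bounds concern queries only, since the algorithms use exponential time between queries. Fast computation is a separate difficulty for private marginals, even when the whole database is read [TUV12, DNT13].

### 1.1 Technical Overview

**An expensive private process.** We begin with a version of the median mechanism [RR10]. It predicts each statistic from a set of candidate answer vectors and tests the prediction with a noisy coin. A *hit* indicates a wrong prediction and halves the set. For marginals there are only $\tilde O(d)$ hits, but there are about $d^k$ coins, and each reads the database.

**A non-private scout.** Suppose a non-private estimate, the *scout*, gives each coin's hit probability up to a constant factor. Then we can skip most coins without reading anything, and compensate on the coins we do toss. Each remaining coin hits with constant probability, so only $\tilde O(d)$ read the database. The scout governs which cells are read but cancels from the output distribution, so it needs no privacy of its own. If it fails with probability at most about $\delta$, we obtain Theorem 2.

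**A scout that is sometimes wrong.** Such reliability costs $dL_d$ queries. For marginals we instead read each column on an $L_d^{-1/k}$ fraction of about $L_d$ rows. This scout errs with probability that can be much larger than $\delta$, and one unlucky column can spoil $d^{k-1}$ estimates. We make two changes. A column is resampled after each hit that involves it, and each sample of a column is deliberately ignored with small probability. Any transcript caused by scouting errors is then far more likely to have been caused by these deliberate omissions, which do not depend on the data.

**Hidden matchings.** For the lower bound, we plant parity constraints on $s$ disjoint $k$-sets, and choose $s$ further sets that carry no constraint. An algorithm with $q$ queries sees one of the further sets in full in only about $qs^{1/k}/d$ rows. Those rows alone determine which $s$ of the $2s$ sets it reports. This choice carries $s$ bits, whereas group privacy allows $O(\log n)$ bits per row as long as $s\le\ln(1/\delta)$.

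## 2 Related Work

The closest work is [BFGM25], which introduced lower bounds in this model. Private sublinear algorithms with scalar output appear in [BGMZ23, Tět22], and private graph property testers in [FGMS26]. Space separations are proved in [DSWZ23, ELM26]. Private evaluation of black-box functions [LRSS25, AAS26] concerns access to the function, rather than to cells of the data.

The process in Section 4 combines known ingredients: small nets [BLR08], the median mechanism [RR10], and privacy accounting that charges only for hits [DNRRV09, CL23]. Mixing with the uniform distribution to obtain pure DP is also known; see [LWMW25]. Our way of skipping coins is thinning [LS79], and a related idea saves data accesses in Monte Carlo sampling [MA14]. Haris, Choi and Laksanawisit [HCL26] sample the exponential mechanism lazily to reduce the time spent scanning statistics, given the full data histogram. To our knowledge, the use of a non-private sublinear algorithm as a scout, and the treatment of its errors in Section 5.2, are new.

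Section 6.1 combines packing arguments [HT10] with hidden hypermatchings, which come from communication complexity [VY11]. Section 6.2 uses the fingerprinting lemma [DSSUV15, BSU17], the idea from [BFGM25] of making partly read rows uninformative, and moment matching as in lower bounds for distinct elements [RRSS09].

## 3 Preliminaries

Inputs form a finite set $\mathcal D$ with a symmetric neighbor relation. Queries return bits unless stated otherwise. Two databases are neighbors if they differ in one row. Throughout, $\varepsilon,\alpha\in(0,1]$ and $\delta\in[0,1/10]$.

**Definition 1 (Differential Privacy).** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(D)\in S]\le e^\varepsilon\Pr[\mathcal A(D')\in S]+\delta$ for all neighbors $D,D'$ and all sets $S$.

Iterating gives *group privacy*: if $D,D'$ differ in $r$ rows, then $\Pr[\mathcal A(D)\in S]\le e^{r\varepsilon}(\Pr[\mathcal A(D')\in S]+r\delta)$.

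**Definition 2 (Accuracy).** An algorithm is $\alpha$-accurate for $f:\mathcal D\to[0,1]^K$ if, on every $D$, its output $a$ satisfies $\|a-f(D)\|_\infty\le\alpha$ with probability at least $2/3$.

**Definition 3 (Sensitivity and Locality).** The function $f$ has *sensitivity* $\Delta$ if $\|f(D)-f(D')\|_\infty\le\Delta$ for all neighbors. It is *$w$-local* if for each $j$ there is a randomized test that makes at most $w$ queries and accepts with probability exactly $f_j(D)$.

A *counting statistic* has the form $f_j(D)=\frac1n\sum_i\psi_j(x_i)$, where $x_i$ is row $i$ and $\psi_j$ is a Boolean predicate. It has *arity* $k$ if $\psi_j$ depends on at most $k$ attributes. Such statistics are $k$-local and have sensitivity $1/n$.

The notation $\tilde O$ hides factors polynomial in $k$, $1/\alpha$, and the logarithms of $K$, $d$, $R$ and $1/\varepsilon$. Besides Hoeffding's inequality, we use the following Chernoff bound. If $Z$ is a sum of independent $[0,1]$ variables with $\mathbb EZ\le\Lambda$, then $\Pr[|Z-\mathbb EZ|\ge t]\le2e^{-t^2/(3\Lambda)}$ for $0\le t\le\Lambda$.

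The next fact is the linear programming dual of the lower bound on the approximate degree of OR.

**Fact 1 ([NS94, BIVW16]).** *For every $r\ge1$ there are an integer $2\le B\le O(r^2)$ and distributions $\nu_0,\nu_1$ on $\{0,1\}^B$ such that their projections to any $r$ coordinates coincide, and $\Pr_{\nu_1}[\mathrm{OR}=1]-\Pr_{\nu_0}[\mathrm{OR}=1]\ge2/3$.*

## 4 The Comparison Process and Its Thinning

In this section we define a private process and show how to imitate its coins with fewer queries. Let $f:\mathcal D\to[0,1]^K$ be $w$-local with sensitivity $\Delta$. Set
$$\gamma=\frac1{\lceil4/\alpha\rceil},\quad M=\frac K\gamma,\quad\rho=\frac{\varepsilon}{100kM},\quad\lambda=\frac{1+\ln(1/\rho)}\gamma,\quad\eta=\frac1\lambda,\quad m=\lceil2\lambda^3\rceil .$$
Here $k$ is the arity in Section 5.2, and $k=1$ in Section 5.1.

Let $V\subseteq[0,1]^K$ be a finite *$\gamma$-net*, meaning that every $f(D)$ is within $\ell_\infty$ distance $\gamma$ of $V$. Let $T>\log_2|V|$ be an integer. Put
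$$\beta=\min\Big\{\rho,\ \max\Big\{\frac\delta5,\frac{\varepsilon}{500(M+1)^T}\Big\}\Big\},\qquad\ell=\lceil\ln(1/\beta)\rceil=\tilde O(L_T).$$
We assume that
$$\Delta\le\frac{\varepsilon}{128\lambda\sqrt{\ell(T+\ell)}}.\tag{1}$$

A *comparison* is a pair $(j,\tau)$ with $j\in[K]$ and $\tau\in\{\gamma,2\gamma,\dots,1\}$. Fix an order on the $M$ comparisons.

**Algorithm 1 (Comparison Process).** For $t=1,\dots,M$, with $t$-th comparison $(j,\tau)$:

1. Each surviving $v\in V$ votes $+1$ if $v_j\ge\tau$, and $-1$ otherwise. Let $\sigma_t$ be the majority vote, with ties going to $+1$.
2. If $T$ hits have occurred, set $y_t=0$. Otherwise toss a coin $y_t\in\{0,1\}$, and call $y_t=1$ a *hit*.
3. If $y_t=0$, record $\sigma_t$. If $y_t=1$, record $-\sigma_t$ and delete all vectors that voted $\sigma_t$.

Output $a(y)$, where $a(y)_j$ is $\gamma$ times the number of comparisons $(j,\tau)$ with record $+1$.

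The output depends only on the *transcript* $y\in\{0,1\}^M$. A transcript has at most $T$ ones, so there are at most $(M+1)^T$ transcripts.

It remains to specify the coins. Let $\phi(x)=1/(1+e^{-x})$ and
$$g_t(x)=\phi\big(\lambda(\sigma_t(\tau-x)-2\gamma)\big).$$
Both $\ln g_t$ and $\ln(1-g_t)$ are $\lambda$-Lipschitz on $\mathbb R$. On $[0,1]$, both $g_t$ and $1-g_t$ are at least $e^{-2\lambda}/2$.

A *measurement* runs the test for $f_j$ independently $m$ times and returns the accepting fraction $\tilde f$. By Hoeffding's inequality,
$$\Pr[|\tilde f-f_j(D)|>\eta]\le\xi:=2e^{-4\lambda}\le\rho e^{-2\lambda}/2.\tag{2}$$
The *ideal coin* takes a fresh measurement and hits with probability $g_t(\tilde f)$. A *muted coin* hits with probability $\rho$ and ignores $D$.

The *ideal process* first draws, independently of $D$, a rule that decides from $y_1,\dots,y_{t-1}$ whether coin $t$ is muted. All other coins are ideal. We require that the probability of muting any coin in a run is at most $1/100$. Let $Q_D$ be the distribution of the transcript.

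**Lemma 1.** *For $y\sim Q_D$, we have $\|a(y)-f(D)\|_\infty\le\alpha$ with probability at least $0.97$.*

*Proof.* Call $\sigma_t(\tau-f_j(D))$ the margin. Since $\lambda\gamma-1=\ln(1/\rho)$, inequality (2) shows that an ideal coin with margin at least $3\gamma$ misses with probability at most $2\rho$. Likewise, one with margin at most $\gamma$ hits with probability at most $2\rho$. With probability at least $1-2M\rho-0.01\ge0.97$, neither ever happens and no coin is muted. Assume this.

Let $v^*\in V$ be within $\gamma$ of $f(D)$. At a hit the margin exceeds $\gamma$, so $v^*$ votes against $\sigma_t$ and survives. Each hit deletes at least half of the survivors, so there are fewer than $T$ hits. Whenever $|f_j(D)-\tau|\ge3\gamma$, the record is therefore the sign of $f_j(D)-\tau$. Hence $|a(y)_j-f_j(D)|\le4\gamma\le\alpha$. ∎

The next lemma is an instance of target charging [CL23]. We give a direct proof.

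**Lemma 2.** *The transcript of the ideal process is $(\varepsilon/4,\beta)$-DP.*

*Proof.* Fix the muting rule, neighbors $D,D'$, and a history after which an ideal coin is tossed. Write its hit probability as $\pi(p)$, where $p$ is the value of $f_j$. For $Z\sim\mathrm{Bin}(m-1,p)$,
$$\pi(p)=\mathbb E\big[p\,g_t(\tfrac{Z+1}m)+(1-p)g_t(\tfrac Zm)\big],\qquad\pi'(p)=m\,\mathbb E\big[g_t(\tfrac{Z+1}m)-g_t(\tfrac Zm)\big].$$
The two values of $g_t$ differ by at most $e^{\lambda/m}-1\le2\lambda/m$ times the smaller one. The same holds for $1-g_t$. Thus $|\pi'|\le2\lambda\min\{\pi,1-\pi\}$, and consequently $|(\ln(1-\pi))'|\le4\lambda\pi$.

Let $\varepsilon_0=2\lambda\Delta$, and now write $\pi$ for the hit probability on $D$. Let $X_t$ be the log-likelihood ratio of $y_t$ between $D$ and $D'$. Integrating the derivative bounds gives $|X_t|\le\varepsilon_0$. On a miss it also gives $|X_t|\le2\varepsilon_0e^{\varepsilon_0}\pi\le3\varepsilon_0\pi$. With expectations taken under $D$,
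$$\mathbb EX_t^2\le\pi\varepsilon_0^2+9\varepsilon_0^2\pi^2(1-\pi)\le4\pi\varepsilon_0^2.$$

Put $\theta=8\ell/\varepsilon$ and $\kappa=32\theta^2\varepsilon_0^2$. By (1), we have $\theta\varepsilon_0\le1/8$, $\kappa\le1/2$ and $\kappa T\le\ell$. We use $e^x\le1+x+x^2$ for $|x|\le1$. From $\mathbb Ee^{-X_t}=1$ we get $\mathbb EX_t\le\mathbb EX_t^2$, and so $\mathbb Ee^{\theta X_t}\le1+8\theta^2\varepsilon_0^2\pi$. Therefore
$$\mathbb Ee^{\theta X_t-\kappa y_t}\le1+\pi\big(\kappa/4-(1-e^{-\kappa})e^{-\theta\varepsilon_0}\big)\le1.$$
At all other steps $X_t=0$, and the same bound holds. There are at most $T$ hits, so $\mathbb E\exp(\theta\sum_tX_t)\le e^{\kappa T}\le e^\ell$. Markov's inequality gives $\Pr[\sum_tX_t>\varepsilon/4]\le e^{-\ell}\le\beta$, which implies the claim. ∎

**Lemma 3 (Transfer).** *Suppose a procedure generates a transcript, and for every $D$ there is an event of probability at least $1-\beta$ given which each $y$ has probability within a factor $e^{\pm\varepsilon/4}$ of $Q_D(y)$. With probability $0.01$ replace the transcript by a uniformly random one, and output $a(y)$. The resulting algorithm is $(\varepsilon,\delta)$-DP and has error at most $\alpha$ with probability at least $0.9$.*

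*Proof.* The failure probability is at most $0.03e^{1/4}+\beta+0.01<0.1$. Let $P_D$ be the distribution before the replacement. Passing from $P_D$ to $Q_D$, then to $Q_{D'}$, and then to $P_{D'}$ gives
$$P_D(S)\le e^{3\varepsilon/4}P_{D'}(S)+(1+e^{1/4}+e^{3/4})\beta\le e^{\varepsilon}P_{D'}(S)+5\beta.$$
If $5\beta\le\delta$ we are done. Otherwise $5\beta\le\varepsilon/(100Y)$, where $Y$ is the number of transcripts. Then every $y$ satisfies
$$0.99P_D(y)+\frac1{100Y}\le e^\varepsilon\Big(0.99P_{D'}(y)+\frac1{100Y}\Big),$$
so the algorithm is $(\varepsilon,0)$-DP. ∎

The privacy claims in Lemmas 2 and 3 do not use that $V$ is a net. We now define the coin that saves queries.

**Algorithm 2 (Thinned Coin).** Given an estimate $\hat f\in\mathbb R$ of $f_j(D)$:

1. Let $u=\min\{1,e^2g_t(\hat f)\}$. With probability $1-u$, miss without making any query.
2. Otherwise take a fresh measurement $\tilde f$, and hit with probability $\min\{1,g_t(\tilde f)/u\}$.

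**Lemma 4.** *Suppose $|\hat f-f_j(D)|\le\eta$. Then each outcome of the thinned coin has probability within a factor $1\pm\rho$ of its probability under the ideal coin. Moreover, $u$ is at most $60$ times the probability of a hit.*

*Proof.* The thinned coin hits with probability $\hat\pi=\mathbb E\min\{u,g_t(\tilde f)\}$, and the ideal coin with probability $\pi=\mathbb Eg_t(\tilde f)$. If $|\tilde f-f_j(D)|\le\eta$, then $|\tilde f-\hat f|\le2/\lambda$, and so $e^{-4}u\le g_t(\tilde f)\le u$. By (2),
$$0\le\pi-\hat\pi\le\xi\le\rho\min\{\pi,1-\pi\}\qquad\text{and}\qquad\hat\pi\ge(1-\xi)e^{-4}u\ge u/60.\qquad∎$$

## 5 Upper Bounds

Both algorithms run the comparison process with thinned coins. They differ in how the estimates are obtained.

### 5.1 Warm Up: Using a Reliable Scout

Recall that $\eta=\Theta\big(\alpha/\log(2K/(\alpha\varepsilon))\big)$.

**Theorem 4 (General Transformation).** *Let $f:\mathcal D\to[0,1]^K$ be $w$-local, and let $\mathcal A$ be an $\eta$-accurate algorithm for $f$ that makes at most $R\ge1$ queries. Suppose the sensitivity of $f$ satisfies (1) with $T=R+1$, that is, $\Delta\le\varepsilon/\tilde O(\sqrt{RL_R})$. Then $f$ has an $\alpha$-accurate $(\varepsilon,\delta)$-DP algorithm with query complexity $\tilde O(R\,(w+L_R))$.*

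*Proof.* Let $V$ be a maximal subset of $f(\mathcal D)$ with pairwise distances greater than $\gamma/2$. It is a $(\gamma/2)$-net. Choose one input for each $v\in V$. For some fixing of its coins, $\mathcal A$ has error at most $\eta$ on at least two thirds of these inputs. With its coins fixed, $\mathcal A$ has at most $2^R$ outputs. Each is within $\eta$ of at most one $v$, because $2\eta\le\gamma/2$. Hence $|V|\le1.5\cdot2^R$, and we may take $T=R+1$.

Run $\mathcal A$ independently $18\ell+1$ times, and use the coordinatewise medians as the estimates for thinned coins. Mute nothing. By Hoeffding's inequality, all estimates have error at most $\eta$, except with probability $e^{-\ell}\le\beta$. Given this event, Lemma 4 puts the probability of each transcript within $(1\pm\rho)^M$ of $Q_D(y)$. Lemma 3 gives privacy and accuracy.

There are at most $T$ hits, so by Lemma 4 the expected number of measurements is at most $60T+\beta M\le60T+1$. The expected number of queries is at most $(18\ell+1)R+(60T+1)mw$. ∎

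For counting statistics, the same net gives a bound that does not involve $w$.

**Corollary 5.** *Let $f$ consist of $K$ counting statistics with an $\eta$-accurate algorithm $\mathcal A$ that makes at most $R\ge1$ queries. There is $n'=\tilde O(\sqrt{RL_R}/\varepsilon)$ such that, if $n\ge n'$, then $f$ has a $2\alpha$-accurate $(\varepsilon,\delta)$-DP algorithm with $\tilde O(R\sqrt{RL_R}/\varepsilon)$ queries.*

*Proof.* Take $V$ and $T$ as above, and sample $n'$ rows without replacement. Choose $n'$ so that $\Delta=1/n'$ satisfies (1) and, with probability $0.99$, all statistics of the sample are within $\gamma/2$ of $f(D)$.

For each sampled row $x$, simulate $\mathcal A$ on $n$ copies of $x$. Rounding the median of $O(\log n')$ runs recovers $(\psi_j(x))_j$ for all sampled rows, with probability $0.99$. This gives a table in $\{0,1\}^{n'\times K}$. For fixed coins, neighboring databases give tables that differ in at most one row.

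Run the ideal process on the column means of the table, followed by the replacement step of Lemma 3. This is private and makes no further queries. When the two events above hold, the column means are within $\gamma$ of $V$, so the error is at most $\alpha+\gamma/2$ with probability $0.9$. ∎

### 5.2 Using a Sparse Scout

**Theorem 6 (Main Upper Bound).** *Let $f$ consist of $K$ counting statistics of arity $k\le d$ on $\{0,1\}^{n\times d}$. There is $n_0=\tilde O(\sqrt{dL_d}/\varepsilon)$ such that, for every $n\ge n_0$, $f$ has an $\alpha$-accurate $(\varepsilon,\delta)$-DP algorithm with query complexity $\tilde O\big(d\,L_d^{1-1/k}\big)$.*

We describe the algorithm, show that its transcript is pointwise close to an ideal one (Lemma 5), and then count queries.

Assign to each predicate $\psi_j$ a set of exactly $k$ columns that determines it. Let $V$ consist of the answer vectors of all databases with $r_0=\lceil\ln(4K)/(2\gamma^2)\rceil$ rows. By Hoeffding's inequality this is a $\gamma$-net, and we take $T=dr_0+1=\tilde O(d)$. Condition (1) with $\Delta=1/n$ defines $n_0$. Set
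$$\zeta=\rho^{2k+1}/M,\qquad\Lambda=\lceil12\lambda^2\ln(2/\zeta)\rceil,\qquad N=\Lambda\ell,\qquad p=\ell^{-1/k}.$$

Each column $c$ has *copies* $(c,0),\dots,(c,T)$. Its *current* copy is $(c,i)$, where $i$ is the number of hits so far on comparisons whose predicate is assigned column $c$. Let $e_t$ be the set of the $k$ current copies for comparison $t$. A hit at step $t$ retires all of $e_t$, so **each copy takes part in at most one hit**.

**Algorithm 3 (Sparse Scout).**

1. Draw a *pool* of $N$ independent uniform row indices, and let $x^1,\dots,x^N$ denote those rows.
2. Give each copy an independent *mask*, a subset of $[N]$ containing each index independently with probability $p$. When a copy is or becomes current, read its column in the pool rows of its mask.
3. Put each copy in a set $\omega$ independently with probability $\rho$.
4. Run Algorithm 1. At comparison $t=(j,\tau)$, use a muted coin if $e_t\cap\omega\ne\emptyset$. Otherwise let $I_t$ be the intersection of the masks of $e_t$, and use a thinned coin with estimate $\hat f_t=\frac1\Lambda\sum_{i\in I_t}\psi_j(x^i)$.

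**Analysis.** Fix $D$. Let $Q^\omega$ be the transcript distribution of the ideal process that mutes the comparisons with $e_t\cap\omega\neq\emptyset$, and let $Q=\mathbb E_\omega Q^\omega$. The first muted coin occurs at any given step with probability at most $k\rho$. Since $kM\rho\le1/100$, this muting rule is allowed.

Call the pool *representative* if the mean of every $\psi_j$ over it is within $\eta/2$ of $f_j(D)$. This fails with probability at most $2Ke^{-N\eta^2/2}\le2K(\zeta/2)^{6\ell}\le\beta$. Call comparison $t$ *bad* if $|\hat f_t-f_j(D)|>\eta$, whether or not it is muted.

**Lemma 5.** *Fix a representative pool. Algorithm 3 produces each transcript $y$ with probability within a factor $e^{\pm\varepsilon/4}$ of $Q(y)$. It tosses a coin at some bad comparison with probability at most $2\rho$.*

*Proof.* Fix $y$. It determines all the sets $e_t$ and the steps at which a coin is tossed. We consider only those steps. Badness is now a function of the masks alone.

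The variable $\Lambda\hat f_t$ is a sum of independent Bernoulli variables. Since $Np^k=\Lambda$, its mean is $\Lambda$ times the pool mean of $\psi_j$. By the Chernoff bound, $t$ is bad with probability at most $2e^{-\eta^2\Lambda/12}\le\zeta$. Comparisons with pairwise disjoint sets $e_t$ are bad independently.

Take a largest family of bad comparisons with pairwise disjoint sets $e_t$. Let $s$ be its size and $C$ the union of its sets. Then $|C|=ks$, every bad comparison meets $C$, and
$$\Pr[s\ge i]\le(M\zeta)^i=\rho^{(2k+1)i}.\tag{3}$$

Fix the masks and $\omega$. The probability of $y$ is a product with one factor per coin. We compare it with the product for $Q^{\omega\cup C}(y)$.

- If $e_t$ meets $\omega$, both coins are muted and the factors are equal.
- If $e_t$ meets neither $\omega$ nor $C$, then $t$ is not bad. By Lemma 4, the algorithm's factor is at most $1+\rho$ times the ideal one.
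- If $e_t$ meets $C$ but not $\omega$, the algorithm's factor is at most $1$. The ideal factor is $\rho$ for a hit and $1-\rho$ for a miss. At most $|C|$ of these steps are hits, since each copy takes part in at most one hit.

Hence
$$\Pr[y\mid\text{masks},\omega]\le\Big(\frac{1+\rho}{1-\rho}\Big)^M\rho^{-|C|}\,Q^{\omega\cup C}(y).$$
The set $C$ does not depend on $\omega$. So $\omega\cup C$ is distributed as $\omega$ conditioned on containing $C$, an event of probability $\rho^{|C|}$. Therefore $\mathbb E_\omega Q^{\omega\cup C}(y)\le\rho^{-|C|}Q(y)$. Together with (3) and $1+\rho\le(1-\rho)^{-1}$, this gives
$$\Pr[y\text{ and }s=i]\le(1-\rho)^{-2M}\rho^{\,i}\,Q(y).\tag{4}$$
Summing over $i\ge0$ yields $\Pr[y]\le(1-\rho)^{-2M-1}Q(y)$.

In the other direction, $s=0$ has probability at least $1-\rho$, and then Lemma 4 applies to every unmuted coin. So $\Pr[y]\ge(1-\rho)^{M+1}Q(y)$. Since $M\rho\le\varepsilon/100$, the first claim follows. For the second, sum (4) over $i\ge1$ and over all $y$. ∎

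*Proof of Theorem 6.* Lemmas 5 and 3 give privacy and accuracy.

At most $d+kT$ copies ever become current. Whether a copy becomes current does not depend on its own mask. So the masks cost at most $(d+kT)pN=(d+kT)\Lambda\ell^{1-1/k}$ queries in expectation.

By Lemma 4, comparisons that are not bad cause at most $60T$ measurements in expectation. By Lemma 5, bad comparisons cause at most $(2\rho+\beta)M\le1$. A measurement costs at most $mk$ queries. Since $T=\tilde O(d)$, $\ell=\tilde O(L_d)$ and $\Lambda,m=\tilde O(1)$, the total is $\tilde O(dL_d^{1-1/k})$. ∎

## 6 Lower Bounds

It suffices to treat $\varepsilon=1$. Section 6.1 matches Theorem 6, and Section 6.2 treats statistics that are expensive to evaluate.

### 6.1 Using a Hidden Matching

The *$k$-way parities* are, for each set $e$ of $k$ columns, the fraction of rows with even parity on $e$. Each is a sum of $2^{k-1}$ marginals. An algorithm that is $2^{-k-2}$-accurate for marginals therefore yields one that is $1/8$-accurate for parities.

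**Theorem 7 (Main Lower Bound).** *Let $n\ge32\ln(6d^k)$, and let $s$ be an integer with $2\le s\le\min\{d/(2k),\ln(1/\delta)\}$. Every $(1,\delta)$-DP algorithm that is $1/8$-accurate for $k$-way parities has query complexity*
$$q\ge\frac{d\,s^{1-1/k}}{84\ln(2en)}.$$

*Proof.* Choose $2s$ pairwise disjoint $k$-sets of columns uniformly at random, and split them uniformly into families $A$ and $F$ of size $s$. For a family $G$ of disjoint sets, let $\mu_G$ be the uniform distribution on rows with even parity on every member of $G$. Let $\hat A$ be the family of $k$-sets whose estimate exceeds $3/4$.

*Accuracy recovers $A$.* Run the algorithm on $D\sim\mu_A^n$. Members of $A$ have true value $1$. Any other $k$-set is not a union of members of $A$, so its parity is uniform under $\mu_A$. By Hoeffding's inequality, all those true values are at most $5/8$, except with probability $d^ke^{-n/32}\le1/6$. Hence $\Pr[\hat A=A]\ge1/2$.

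*Few rows are revealing.* Call a row *revealing* if the algorithm reads all columns of some member of $F$ in it. Given $A$, the run is independent of $F$. Each member of $F$ is a uniform $k$-subset of the at least $d/2$ columns outside $A$. So, conditioned on $A$ and the run, a row in which $b$ cells were read is revealing with probability at most
$$\min\{1,s(2b/d)^k\}\le2s^{1/k}b/d.$$
The expected number of revealing rows is thus at most $2s^{1/k}q/d$. Put $r=\min\{n,\lfloor12s^{1/k}q/d\rfloor\}$. By Markov's inequality, more than $r$ rows are revealing with probability at most $1/6$. Therefore
$$\frac13\le\sum_{I\subseteq[n],\ |I|=r}\Pr[\hat A=A\text{ and all revealing rows lie in }I].\tag{5}$$

*The other rows can be replaced.* Fix $I$. Let $D^I$ have independent rows, drawn from $\mu_A$ inside $I$ and from $\mu_{A\cup F}$ outside $I$. These two distributions have the same projection to every column set that contains no member of $F$.

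For fixed $A$, $F$ and coins, the probability of a sequence of queries and answers is the probability that the database agrees with those answers. This is a product over rows. So every sequence whose revealing rows lie in $I$ is equally likely on $D$ and on $D^I$. The term for $I$ in (5) is thus at most the probability that $\hat A=A$ on $D^I$.

*Privacy.* Couple $D^I$ with $D^*\sim\mu_{A\cup F}^n$ so that they agree outside $I$. Given $A\cup F$, the family $A$ is independent of $D^*$ and uniform among $\binom{2s}s\ge2^s$ possibilities. So $\hat A=A$ has probability at most $2^{-s}$ on $D^*$. By group privacy, (5) and $\delta\le2^{-s}$,
$$\frac13\le n^re^r(2^{-s}+r\delta)\le(2en)^r2^{-s}.$$
Hence $r\ln(2en)\ge s\ln2-\ln3\ge s/7$. Since $r\le12s^{1/k}q/d$, the theorem follows. ∎

*Proof of Theorem 1.* Apply Theorem 6 with $K=2^k\binom dk$, and Theorem 7 with $s=\lfloor\min\{d/(2k),\ln(1/\delta)\}\rfloor$. For $d\ge4k$ we have $s\ge2$ and $s=\Omega(L_d/k)$. ∎

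### 6.2 Using Fingerprinting

In the *distinct users problem*, each row is a list in $[d]^d$ and a query returns one entry of one list. The statistic $f_j(D)$ is the fraction of rows that contain $j$. Reading $O(\log d)$ random rows solves it non-privately.

**Theorem 8.** *Let $d$ be sufficiently large, $2500\le n\le2^{d^{1/4}}$ and $\delta\le1/(5000n)$. Consider algorithms that are $(1,\delta)$-DP and $1/50$-accurate.*

1. *The distinct users problem requires $\Omega\big(d^{3/2}/\log^{7/2}(nd)\big)$ queries.*
2. *For each $w$ with $64\ln d\le w\le d$, some family of at most $d$ parity statistics of arity $w$ on $\{0,1\}^{n\times d}$ requires $\Omega\big(d\min\{w,\sqrt{d/\log n}\}\big)$ queries.*

Both parts follow from one lemma. First replace the algorithm by the coordinatewise median of $83$ independent runs, clipped to $[0,1]$. The new algorithm is $(83,83\delta)$-DP and has error at most $1/50$ with probability $0.99$. It suffices to bound its query complexity $q$ from below.

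Suppose that each $z\in\{0,1\}^h$ has a randomized encoding as a row $x$, with $\Pr[\psi_j(x)=1]=c_0+c_1z_j$ for all $j\le h$, where $c_1\ge2/3$. Draw $p$ uniformly from $[0,1]^h$. Draw independent bits $z_{ij}\sim\mathrm{Bernoulli}(p_j)$, and let row $i$ be an independent encoding of $z_i$. The *view* consists of the algorithm's coins, queries and answers, possibly with side information.

**Lemma 6.** *Suppose the view determines sets $S_1,\dots,S_n\subseteq[h]$ such that $\mathbb E[z_{ij}\mid p,\mathrm{view}]=p_j$ whenever $j\notin S_i$. Let $\Gamma=\sqrt{h(42+\ln n)}$. Then*
$$\mathbb E\sum_i\min\{|S_i|,\Gamma\}\ge h/24.$$

*Proof.* Obtain $a_j$ from the $j$-th output by subtracting $c_0$, dividing by $c_1$ and clipping to $[0,1]$. Then
$$\mathbb E|a_j-p_j|\le\tfrac32\big(0.02+0.01+\tfrac1{2\sqrt n}\big)\le\tfrac1{12}.$$
Let $G(x)=\mathbb E[a_j\mid p_j=x]$, which is a polynomial in $x$. Differentiating the product measure and integrating by parts gives
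$$\mathbb E\Big[a_j\sum_i(z_{ij}-p_j)\Big]=\int_0^1x(1-x)G'(x)\,dx=\int_0^1(2x-1)G(x)\,dx\ge\frac16-\frac1{12}.$$
So the scores $W_i=\sum_ja_j(z_{ij}-p_j)$ satisfy $\sum_i\mathbb EW_i\ge h/12$.

Suppose row $i$ is replaced by an independent row with the same distribution given $p$. Then $a$ is independent of $z_i$ given $p$, and Hoeffding's inequality bounds the probability of $W_i>\Gamma$ by $e^{-2\Gamma^2/h}=e^{-84}/n^2$. By privacy, in the original experiment $\Pr[W_i>\Gamma]\le n^{-2}+83\delta$.

When $|S_i|\le\Gamma$, use $\mathbb E[W_i\mid p,\mathrm{view}]\le|S_i|$. Otherwise use $W_i\le\Gamma+h\mathbf 1[W_i>\Gamma]$. Summing over $i$,
$$\frac h{12}\le\mathbb E\sum_i\min\{|S_i|,\Gamma\}+h\Big(\frac1n+83\delta n\Big).$$
The last term is at most $h/24$. ∎

*Proof of Theorem 8, part 1.* Apply Fact 1 with $r=\lceil\log_2(nd)\rceil$, and let $h=\lfloor d/B\rfloor$. To encode $z$, give each item $j\le h$ a group of $B$ slots, and draw a pattern for the group from $\nu_{z_j}$, independently across groups. Write $j$ in the slots where its pattern is $1$, and the dummy item $d$ in the others. Pad to $d$ slots with dummies, and permute the slots uniformly. By Fact 1, this encoding has the required form.

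Let the view also identify the original slot of every cell read. Let $S_i$ be the set of groups with more than $r$ slots read in row $i$. The likelihood of a view does not depend on $z_{ij}$ for $j\notin S_i$, so Lemma 6 applies.

Even an adaptive algorithm meets the slots of a row in uniformly random order, and we may draw this order in advance. Its first $\lfloor d/(2B)\rfloor$ slots contain $r+1$ from one group with probability at most
$$h\binom B{r+1}(2B)^{-r-1}\le h2^{-r-1}\le\frac1{2n}.$$
The expected number of rows with more than $d/(2B)$ queries is at most $2Bq/d$. So the expected number of rows with $S_i\ne\emptyset$ is at most $2Bq/d+1/2$. Lemma 6 gives
$$\frac{2Bq}d+\frac12\ge\frac h{24\Gamma}=\Omega\Big(\sqrt{\frac d{B\log n}}\Big).$$
Since $B=O(\log^2(nd))$ and $n\le2^{d^{1/4}}$, the right side tends to infinity with $d$. Rearranging proves the claim. ∎

*Proof of Theorem 8, part 2.* Let $h=\lfloor d/32\rfloor$, and write $|\cdot|$ for Hamming weight. We first find $H\in\mathbb F_2^{h\times d}$ whose rows have weight at most $w$, such that
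$$|v^{\mathsf T}H|\ge\min\{w|v|,d\}/8\quad\text{for all }v\in\mathbb F_2^h.\tag{6}$$
Take independent $\mathrm{Bernoulli}(w/(2d))$ entries. Some row is too heavy with probability at most $he^{-w/6}$. If $|v|=t$, the entries of $v^{\mathsf T}H$ are independent, and each is $1$ with probability $(1-(1-w/d)^t)/2\ge\min\{tw/d,1\}/4$. By the multiplicative Chernoff bound, (6) fails for $v$ with probability at most $e^{-\min\{tw,d\}/32}$. The total failure probability is at most
$$he^{-w/6}+\sum_{t\ge1}h^te^{-tw/32}+2^he^{-d/32}<1,$$
so $H$ exists. By (6), it has full row rank.

Let $\psi_j(x)=(Hx)_j$, and encode $z$ as a uniform solution of $Hx=z$. Let $J_i$ be the set of columns read in row $i$, and let $U_i$ be the subspace of all $v$ with $v^{\mathsf T}H$ supported in $J_i$. The restriction of row $i$ to $J_i$ is uniform subject to the equations $v^{\mathsf T}Hx=v^{\mathsf T}z_i$ for $v\in U_i$. So Lemma 6 applies with $S_i$ the union of the supports of the vectors in $U_i$.

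If $|J_i|<d/8$, then by (6) every $v\in U_i$ has weight at most $8|J_i|/w$. A uniform element of $U_i$ has expected weight $|S_i|/2$, so $|S_i|\le16|J_i|/w$. If $|J_i|\ge d/8$, then $\Gamma\le8\Gamma|J_i|/d$. Lemma 6 therefore gives
$$\frac h{24}\le q\Big(\frac{16}w+\frac{8\Gamma}d\Big),$$
which is the claimed bound. ∎

**Remark (Both terms of Theorem 4 are necessary).** Let $n=\mathrm{poly}(d)$, $\delta\le1/(5000n)$ and $64\ln d\le w\le\sqrt d$. Take the statistics of Theorem 8, part 2, together with all $k$-way parities for $k=\lceil\log_2d\rceil$. This family is $w$-local and has non-private query complexity $R=\tilde O(d)$. Under privacy, its first part needs $\tilde\Omega(dw)$ queries. Its second part needs $\tilde\Omega(dL_d)$ by Theorem 7, because $s^{1/k}\le2$. At $\delta=0$, the second part alone separates $\tilde O(d)$ from $\tilde\Omega(d^2)$, matching Corollary 5.
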